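\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Block-diagonalization at infinity]{Block-diagonalization at infinity in the semiclassical limit: width of analyticity vs.\ rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much analyticity is needed to block-diagonalize a semiclassical system of ODE exactly near infinity, when the limiting blocks have disjoint spectra but no spectral gap. Lafitte, Williams and Zumbrun constructed such a transformation for coefficients analytic on a wedge, and suggested that the wedge is essential. For coefficients analytic on $|\Im z|<w(\Re z)$ and convergent at rate $\rho$, we (i) construct the transformation under two explicit conditions on $w$, $\rho$ and the limiting multiplicities, and (ii) show by counterexample that both conditions are necessary, for every Lipschitz width and every doubling or exponential rate. In particular, a strip is necessary and sufficient for exponentially convergent coefficients, while a wedge is necessary if the perturbation is only bounded.
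\end{abstract}
\maketitle

\section{Introduction}

The eigenvalue equations of a traveling wave at high frequency $1/h$ lead, after a preliminary change of basis, to systems
\begin{equation}\label{sys}
hW'=\begin{pmatrix}A_{11}(x,h)&0\\0&A_{22}(x,h)\end{pmatrix}W+h^p\Theta(x,h)W,
\qquad p\ge1,\quad h\to0^+,
\end{equation}
on an unbounded interval; see \cite{Z,LWZ2} for detonation waves. To study the two blocks separately one needs a \emph{conjugator}: an invertible matrix $T(x,h)$ such that $W=TZ$ turns \eqref{sys} into an exactly block-diagonal system. It should be close to the identity on a neighborhood of $x=+\infty$ that does not depend on $h$.

If eigenvalues of different limiting blocks have different real parts, a conjugator comes from an exponential dichotomy. If the spectra are only disjoint, its existence depends on the behavior of the coefficients off the real axis. Our purpose is to find the precise balance required between the width of the domain of analyticity and the rate of convergence of the coefficients.

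\medskip
{\it Notation.} We write $|\cdot|$ for Euclidean and operator norms, $x_+=\max(x,0)$, and $f\lesssim g$ for $f\le Cg$. The constant $C$ may change from line to line.

\subsection{Background/previous results}

\subsubsection{Finite points and wedges}
Near a finite point, analyticity and disjoint spectra suffice \cite{W}. At infinity, the closest earlier result is due to Lafitte, Williams and Zumbrun \cite[Theorem 1.4]{LWZ}. They assume analyticity on a wedge $|\Im z|\le\beta\Re z$, exponential convergence of the $A_{jj}$ to limits with disjoint spectra, and boundedness of $\Theta$. They obtain a conjugator $T=I+O(h^p)$ on a smaller wedge, exponentially convergent if $\Theta$ is. The proof integrates along oblique rays, and they suggest that the wedge is essential. On a strip they point to two obstacles, growth due to Jordan blocks and the loss of a power of $h$ \cite[Remark 2.4]{LWZ}. They also show that conjugators need not exist globally, or for $C^\infty$ coefficients.

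\subsubsection{Other approaches}
Results in the line of Levinson's theorem \cite{L}, such as \cite{Z} and \cite[\S2.4]{LWZ}, replace analyticity by a dichotomy or numerical range condition. The complex Levinson theorem of Cotti, Guzzetti and Masoero \cite{CGM} concerns a diagonal leading term on large sectors. Nikolaev's existence theorem \cite{Ni} needs a domain invariant under certain characteristic flows; for a purely imaginary eigenvalue difference these leave every horizontal strip. In adiabatic theory, Joye treats simple, purely imaginary eigenvalues on a strip \cite{J1}, and obtains exponentially accurate decoupling with nilpotent parts on a compact interval \cite{J2}.

We borrow several ideas. Iteration up to an exponentially small error goes back to Neishtadt \cite{Ne} and, in adiabatic theory, to Nenciu \cite{Nen}. It is played against the growth due to nilpotent parts in \cite{J2}. Shearing, moment conditions for Jordan blocks, and growth estimates for asymptotically constant systems are classical \cite{D,HW,C}. Our counterexamples use the reduction of triangular systems to oscillatory integrals from \cite{LWZ}. The main new ingredient is a weighted estimate, Proposition \ref{linear}, that needs no dichotomy condition and is uniform as eigenvalues, or their real parts, coalesce.

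\subsection{Main results}

\subsubsection{Assumptions}
Let $w:[0,\infty)\to(0,\infty)$ be Lipschitz, and let $\rho:[0,\infty)\to(0,\infty)$ be continuous and nonincreasing with limit zero. Set
$$\Omega_w=\{z:\ \Re z>0,\ |\Im z|<w(\Re z)\}.$$
We say that \eqref{sys} is of \emph{class $(w,\rho)$} if its coefficients are continuous on $\Omega_w\times[0,1]$, analytic in $z$, and satisfy
\begin{equation}\label{class}
|A_{jj}(z,h)-L_j(h)|+|\Theta(z,h)-\Theta_\infty(h)|\lesssim\rho(\Re z),\qquad j=1,2,
\end{equation}
where $L_j$, $\Theta_\infty$ are continuous and the matrices $L_j^0:=L_j(0)$ have disjoint spectra. The limit is \emph{rigid} if $\Theta_\infty=0$ and each $L_j(h)-L_j^0$ is a scalar matrix.

A \emph{neutral pair} consists of eigenvalues $\lambda_1$ of $L_1^0$ and $\lambda_2$ of $L_2^0$ with $\Re\lambda_1=\Re\lambda_2$. Let $k(\lambda)$ be the algebraic multiplicity of $\lambda$. For a rigid limit one may instead take $k(\lambda)$ to be the \emph{Jordan size}, that is, the size of the largest Jordan block. Taking maxima over neutral pairs, define
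\begin{equation}\label{mnu}
m=\max\ \max\{k(\lambda_1),k(\lambda_2)\},\qquad
\nu=\max\ \big(k(\lambda_1)+k(\lambda_2)-1\big).
\end{equation}
If there is no neutral pair, put $m=\nu=1$. Our two conditions are
\begin{gather}
\lim_{M\to\infty}\ \sup_{x\ge M}\ \frac1{w(x)}\int_M^x\rho(t)^{1/m}\,dt=0,\tag{W}\label{W}\\
\int_1^\infty x^{\nu-1}\rho(x)e^{-Kw(x)}\,dx<\infty\quad\text{for some }K>0.\tag{I}\label{I}
\end{gather}
Informally, analyticity reduces the coupling between the blocks to $\rho e^{-cw/h}$. Condition \eqref{W} says that this beats the growth caused by moving eigenvalues a distance $\rho^{1/m}$. Condition \eqref{I} says that it can be integrated $\nu$ times. Note that \eqref{W} forces $\inf w>0$.

\subsubsection{Exact block-diagonalization}

\begin{theorem}[Block-diagonalization at infinity]\label{main}
Let \eqref{sys} be of class $(w,\rho)$, and assume \eqref{W} and \eqref{I}. Let $v\le w$ be any positive concave function, for example $\inf w$, or $w$ itself if it is concave. Then there are $M,\delta,h_0>0$ and a conjugator $T(z,h)$ for
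$$\Re z>M,\qquad |\Im z|<\delta v(\Re z),\qquad 0<h\le h_0,$$
analytic in $z$ and continuous in $(z,h)$, with $|T-I|\lesssim h^p$.

Moreover $h^{-p}(T(z,h)-T_\infty(h))\to0$ uniformly as $\Re z\to\infty$, for a matrix $T_\infty(h)$ that equals $I$ if $\Theta_\infty=0$. The convergence is exponential if $\rho$ decays exponentially.
\end{theorem}

\begin{proof} See Section \ref{s:proof} and, for continuity in $h$, Appendix \ref{s:cont}. \end{proof}

\begin{corollary}[A strip suffices]\label{strip}
If $w$ is constant and $\rho=e^{-\eta x}$, $\eta>0$, every system of class $(w,\rho)$ has an analytic, exponentially convergent conjugator $T=I+O(h^p)$ on a half-strip independent of $h$.
\end{corollary}

Thus Jordan blocks are no obstruction, and no power of $h$ is lost. By the substitution $z=-\log\zeta$, the same holds at a singular point $\zeta=0$ as in \cite[Corollary 1.5]{LWZ}. The coefficients need only be analytic, and within $O(|\zeta|^\eta)$ of their limits, on an arbitrarily thin sector, and the conjugator is defined on a subsector.

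\subsubsection{Counterexamples}
We say that \eqref{sys} \emph{splits at infinity} if there are $M,h_0>0$ such that, for each $h\in(0,h_0]$, it has a $C^1$ conjugator on the real half-line $[M,\infty)$ with $|T-I|\le\frac12$. This is much weaker than the conclusion of Theorem \ref{main}. Call $\rho$ \emph{doubling} if $\rho(x)\lesssim\rho(2x)$.

In the next three statements $p\ge1$ is arbitrary, $L_1^0$, $L_2^0$ are any matrices with disjoint spectra and at least one neutral pair, and $m,\nu$ are computed from Jordan sizes.

\begin{theorem}[Necessity]\label{sharp}
Let $\rho$ be doubling or equal to $e^{-\eta x}$. If \eqref{W} or \eqref{I} fails, there is a system of class $(w,\rho)$, with rigid limit and $L_j(0)=L_j^0$, that does not split at infinity.
\end{theorem}

\begin{proof} See Sections \ref{s:W} and \ref{s:I}. \end{proof}

Taking one Jordan block for each eigenvalue shows that Theorem \ref{main} is also sharp in terms of algebraic multiplicities. Evaluating \eqref{W} and \eqref{I} for powers gives the following.

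\begin{corollary}[Power laws]\label{power}
Let $w=(1+x)^\beta$, $0\le\beta\le1$, and $\rho=(1+x)^{-\gamma}$, $\gamma>0$. All systems of class $(w,\rho)$ with rigid limit and $L_j(0)=L_j^0$ split at infinity if and only if
$$\gamma>m(1-\beta)\quad\text{when }\beta>0,\qquad\qquad \gamma>\nu\quad\text{when }\beta=0.$$
\end{corollary}

The theorem of \cite{LWZ} also allows $\Theta$ to be merely bounded. In that generality its domain is optimal.

\begin{theorem}[Bounded perturbations need a wedge]\label{wedge}
If $\liminf_{x\to\infty}w(x)/x=0$, there is a bounded analytic $\Theta$ on $\Omega_w$, independent of $h$, such that \eqref{sys} with $A_{jj}\equiv L_j^0$ does not split at infinity.
\end{theorem}

\begin{proof} See Section \ref{s:W}. \end{proof}

\begin{remark}[Parameters]
With algebraic multiplicities, our estimates are uniform over all limits near $L_j^0$, so they are locally uniform in additional parameters. Analytic dependence on parameters, however, can fail on a strip. Take $A_{11}=\lambda$, $A_{22}=0$, and let the only nonzero entry of $\Theta$ be $\Theta_{12}=e^{-z}/(1-\frac12e^{iz})$, $|\Im z|<\frac12$. For $\Re\lambda>0$ the only bounded solution of $h\alpha'=\lambda\alpha+h^p\Theta_{12}$, the equation for $\alpha=T_{12}/T_{22}$, is
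$$\alpha=h^p\sum_{k\ge0}\frac{2^{-k}e^{(ik-1)z}}{h(ik-1)-\lambda}.$$
Its continuation in $\lambda$ has a pole within $2h$ of $\lambda=i$.
\end{remark}

\subsection{Conclusions}
For doubling or exponential rates, \eqref{W} and \eqref{I} decide exactly which classes of systems with a neutral pair can be block-diagonalized at infinity. Exponential convergence, the usual case for traveling waves, requires a strip and nothing more. Mere boundedness of $\Theta$ requires a wedge. The criterion concerns classes, and an individual system may split although it fails. We do not determine the best constant $\delta$ in Theorem \ref{main}.

\section{Repeated diagonalization and exact block-diagonalization}\label{s:exact}

We first take $h=1$, and restore $h$ by scaling in Section \ref{s:proof}. Until then, and in the proof of Proposition \ref{linear}, constants depend only on $L^0=\diag(L_1^0,L_2^0)$. Call $L=\diag(L_1,L_2)$ \emph{$\eps$-admissible} if $|L-L^0|\le\eps$ and, in case Jordan sizes are used in \eqref{mnu}, each $L_j-L_j^0$ is scalar. For small $\eps$ the operator $\cL\alpha=L_1\alpha-\alpha L_2$ is invertible, with a uniform bound $|\cL^{-1}|\le\kappa$.

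Consider $W'=(L+B(z))W$ and the Riccati equation
\begin{equation}\label{ric}
\cR(\alpha):=\alpha'-\cL\alpha-Q(\alpha)=0,\qquad
Q(\alpha)=B_{12}+B_{11}\alpha-\alpha B_{22}-\alpha B_{21}\alpha.
\end{equation}
It says that the graph $W_1=\alpha W_2$ is invariant. If $\alpha$ is a small solution of \eqref{ric}, and $\beta$ is a small solution of the equation with indices $1,2$ exchanged, then
$T=\left(\begin{smallmatrix}I&\alpha\\ \beta&I\end{smallmatrix}\right)$
is a conjugator. All hypotheses below are symmetric in the indices.

\subsection{Repeated diagonalization to variable order}
Let $d\in C^1[0,\infty)$ and $\theta\in C[0,\infty)$. Suppose that $B$ is analytic on the union of the discs $\mathbb D_t=\{|z-t|<d(t)\}$, $t\ge0$, and that
\begin{equation}\label{hypB}
d\ge1/\eps,\quad |d'|\le1,\qquad |B|\le\eps\ \text{ and }\ |B_{12}|,|B_{21}|\le\theta(t)\le\eps\ \text{ on }\mathbb D_t.
\end{equation}

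\begin{lemma}\label{approx}
There are $c_1,C>0$ such that the following holds for small $\eps$. Let $L$ be $\eps$-admissible, assume \eqref{hypB}, and put $\theta_1=\theta e^{-c_1d}$. Then there is $a\in C^1[0,\infty)$ with $|a|\le C\theta$ and $|\cR(a)|\le C\theta_1$. For each $t$ there is also an analytic function $a_t$ on $|z-t|<d(t)/2$ with
$$|a_t|\le C\theta(t),\qquad |\cR(a_t)|\le C\theta_1(t),\qquad |a_t(t)-a(t)|\le C\theta_1(t).$$
\end{lemma}

\begin{proof}
Put $\alpha_0=0$, $\alpha_{k+1}=\cL^{-1}(\alpha_k'-Q(\alpha_k))$, and $\ell=4\kappa$. We claim that
\begin{equation}\label{iter}
|\alpha_{k+1}-\alpha_k|\le2^{-k}\kappa\theta(t)\quad\text{for }|z-t|<d(t)-k\ell.
\end{equation}
This is clear for $k=0$. If it holds for all smaller indices, then $\alpha_{k-1}$ and $\alpha_k$ are bounded by $2\kappa\theta(t)\le1$ on the previous disc. On the unit ball $Q$ has Lipschitz constant at most $4\eps$. By Cauchy's estimate, the bound on the difference is therefore multiplied by at most $\kappa(\ell^{-1}+4\eps)\le\frac12$. This proves \eqref{iter}.

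Let $\tau=d/(4\ell)$, $k=\lfloor\tau(t)\rfloor$, $a_t=\alpha_k$, and $c_1=(\log2)/(4\ell)$. Since $\cR(\alpha_k)=\cL(\alpha_{k+1}-\alpha_k)$, the first two bounds on $a_t$ follow. Fix a smooth $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
$$a(t)=\sum_{j\ge0}\varphi(\tau(t)-j)\,(\alpha_{j+1}-\alpha_j)(t).$$
By \eqref{iter}, Cauchy's estimate and $|d'|\le1$, we have $|a-\alpha_k|+|a'-\alpha_k'|\le C\theta_1(t)$ at the point $t$. This gives the remaining bounds.
\end{proof}

\subsection{Removing the remainder}
An \emph{$\eps$-weight} is a positive concave function $\psi\in C^1[0,\infty)$ with $0\le\psi'\le\eps$. The next estimate is proved in Section \ref{s:lin}.

\begin{proposition}\label{linear}
There are $\eps_0,C_0>0$ with the following property. Let $L$ be $\eps_0$-admissible, $\psi$ an $\eps_0$-weight, and $D_1,D_2$ continuous with $|D_j(t)-L_j|\le\psi'(t)^m$. Then $\cP u=u'-D_1u+uD_2$ has a linear right inverse $\cG$ satisfying
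\begin{equation}\label{Gbound}
\sup_{t\ge0}e^{\psi(t)}|\cG f(t)|\le C_0\int_0^\infty(1+t)^{\nu-1}e^{C_0\psi(t)}|f(t)|\,dt
\end{equation}
for all continuous $f$ for which the integral is finite.
\end{proposition}

The loss in \eqref{Gbound} is paid for by the gain $e^{-c_1d}$ in Lemma \ref{approx}.

\begin{proposition}\label{core}
There are $\eps,c,C>0$ with the following property. Let $L$ be $\eps$-admissible and $\psi$ an $\eps$-weight. Assume \eqref{hypB}, that $|B|\le\eps\psi'(t)^m$ on $\mathbb D_t$, and that
$$J:=\int_0^\infty(1+t)^{\nu-1}e^{C_0\psi(t)-cd(t)}\theta(t)\,dt\le\eps.$$
Then $W'=(L+B)W$ has an analytic conjugator on the union of the discs $|z-t|<c\min\{\psi(t),d(t)\}$. On each of them,
$$|T-I|\le C\big(\theta(t)+Je^{-\psi(t)/2}\big).$$
\end{proposition}

\begin{proof}
We choose $c\le\min\{c_1,\frac12\}$ small, and then $\eps$ small. Let $a$ be given by Lemma \ref{approx}, and let $b$ be its counterpart with indices exchanged. The transformation
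$\left(\begin{smallmatrix}I&a\\ b&I\end{smallmatrix}\right)$
produces on $[0,\infty)$ the coefficient $\diag(D_1,D_2)+E$, where
$$D_1=L_1+B_{11}+B_{12}b,\qquad D_2=L_2+B_{22}+B_{21}a,\qquad |E|\le C\theta_1.$$
Since $|D_j-L_j|\le2\eps(\psi')^m$, Proposition \ref{linear} applies. The Riccati equation of the new system is solved by a fixed point of
\begin{equation}\label{fix}
u\mapsto\cG(E_{12}+E_{11}u-uE_{22}-uE_{21}u).
\end{equation}
On the unit ball of the bounded continuous functions, this map has size and Lipschitz constant at most $CJ$. So it has a fixed point, and $|u|\le CJe^{-\psi}$ by \eqref{Gbound}. Transforming the graph of $u$ back, we find that $\alpha=(a+u)(I+bu)^{-1}$ solves \eqref{ric} on $[0,\infty)$, with $|\alpha-a|\le CJe^{-\psi}$.

Now fix $t$ and continue $\alpha$ along rays from $t$ by means of \eqref{ric}. As long as $|\alpha|\le1$ and $|z-t|<d(t)/2$, Gronwall's inequality gives
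$$|\alpha(z)-a_t(z)|\le C\big(Je^{-\psi(t)}+\theta(t)e^{-c_1d(t)}\big)e^{C|z-t|}.$$
For $|z-t|<c\min\{\psi(t),d(t)\}$ and $c$ small, it follows that
$$|\alpha(z)|\le C\big(\theta(t)+Je^{-\psi(t)/2}\big)\le\tfrac12.$$
Hence $\alpha$ extends analytically to this disc, with this bound. Extensions to overlapping discs agree, because they agree on a real interval. The same construction gives $\beta$.
\end{proof}

\subsection{Exact block-diagonalization at infinity}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: reductions.} Apply the Implicit Function Theorem to the constant-coefficient Riccati equations. It gives a continuous $T_\infty(h)=I+O(h^p)$ that block-diagonalizes the limiting coefficient, with $T_\infty=I$ if $\Theta_\infty=0$. After this transformation the system reads $hW'=(L(h)+B(z,h))W$, where $L(h)$ is $\eps$-admissible for small $h$, and
$$|B|\lesssim\rho(\Re z),\qquad |B_{12}|+|B_{21}|\lesssim h^p\rho(\Re z).$$
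Since $\inf w>0$, we may replace $w$ by a $C^1$ Lipschitz function between $w/2$ and $w$. For $x\ge2$ we replace $v(x)$ by $\frac12\int_{x-1}^xv$, which is $C^1$, concave, nondecreasing, and lies between $v/4$ and $v/2$.

\emph{Step 2: discs.} Choose $c_0\in(0,\frac12]$ with $c_0|w'|\le\frac12$ and $c_0w(x)\le x/2$ for $x\ge1$. Put $\xi(x)=x-c_0w(x)$ and $\rho_*(x)=C_*\rho(\xi(x))$. The disc $|z-x|<c_0w(x)$ lies in $\Omega_w$, and for $C_*$ large we have on it
$$|B|\le\eps\rho_*(x),\qquad |B_{12}|,|B_{21}|\le h^p\rho_*(x).$$
Here $\frac12\le\xi'\le\frac32$, $x/2\le\xi\le x$ and $w(\xi)\le\frac32w(x)$. So $\rho_*$ is nonincreasing and, by a change of variable, satisfies \eqref{W} and \eqref{I}.

\emph{Step 3: the weight.} There is a concave $C^1$ function $\chi\ge0$ on $[2,\infty)$, with $0\le\chi'\le1$ and $\chi\to\infty$, such that
\begin{equation}\label{chi}
\int_2^\infty x^{\nu-1}\rho_*\,e^{C_0\chi-Kw}\,dx<\infty.
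\end{equation}
Indeed, choose $0=x_0<x_1<\cdots$ with increasing gaps of length at least $1$, such that for $j\ge1$ the tail beyond $x_j$ of the integral \eqref{I} for $\rho_*$ is at most $e^{-2C_0j}$. Interpolate the values $\chi(x_j)=j$ linearly, and average over $[x-1,x]$. If $\rho$ decays exponentially, take instead $\chi=\eta'x$ with $\eta'>0$ small.

Rescale by $x=M+ht$ and set
$$d(t)=\frac{c_0w(x)}h,\qquad\theta(t)=h^p\rho_*(x),\qquad
\psi(t)=\frac1h\Big(\int_M^x\rho_*^{1/m}+\delta_1v(x)\Big)+\chi(x).$$
Then $\psi'(t)=(\rho_*^{1/m}+\delta_1v'+h\chi')(x)$ is nonincreasing, and $(\psi')^m\ge\rho_*$. By \eqref{W} we can fix $M$ large and $\delta_1>0$ small so that, for all small $h$, $\psi$ is an $\eps$-weight, \eqref{hypB} holds, and
$$C_0\psi-cd\le C_0\chi-\frac{cc_0w}{2h}.$$
Since $1+t\le x/h$, \eqref{chi} gives, for small $h$,
$$J\le h^{p-\nu}\int_M^\infty x^{\nu-1}\rho_*\,e^{C_0\chi-cc_0w/(2h)}dx
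\lesssim h^{p-\nu}e^{-cc_0\inf w/(4h)}\lesssim h^p.$$
Proposition \ref{core} now applies. In the original variable it gives a conjugator $\tilde T$ with
$$|\tilde T(z,h)-I|\lesssim h^p\big(\rho_*(x)+e^{-\chi(x)/2}\big)
\quad\text{for }x\ge M,\ \ |z-x|<c\min\{\delta_1,c_0\}v(x).$$
Then $T=T_\infty\tilde T$ has the stated bounds.
\end{proof}

\section{Weighted estimates without a dichotomy}\label{s:lin}

Attach to each coordinate of $\C^n$ an integer \emph{grade} $g_i\ge0$. For a matrix $X$, or a block of one, put
$$\|X\|=\sum_{i,l}|X_{il}|,\qquad [X]=\sum_{g_i\ge g_l}|X_{il}|.$$
Then $\|XY\|\le\|X\|\|Y\|$ and $[XY]\le[X]\|Y\|+\|X\|[Y]$. We study
\begin{equation}\label{model}
u'=(\Lambda+E(t))u,\qquad t\ge0,
\end{equation}
with $\Lambda$ constant and diagonal and $E$ continuous. In the application $E$ contains the nilpotent part of the limit, which $[\,\cdot\,]$ does not see.

\subsection{Splitting across a gap}

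\begin{lemma}\label{split}
Let $\Lambda=\diag(\Lambda_-,\Lambda_+)$, where the real parts of the diagonal entries of $\Lambda_+$ exceed those of $\Lambda_-$ by at least $4K>0$. Suppose $\|E\|\le K$ and $[E(t)]\le\mu(t)$, with $\mu$ nonincreasing. Then a transformation $S(t)$ with $|S^{\pm1}|\le4$ decouples \eqref{model} into systems with coefficients $\Lambda_\pm+E_\pm$, where $\|E_\pm\|\le K$ and $[E_\pm]\le2\mu$.
\end{lemma}

\begin{proof}
The graph $u_+=\Phi u_-$ is invariant if
$$\Phi(t)=-\int_t^\infty e^{\Lambda_+(t-\tau)}\big(E_{+-}+E_{++}\Phi-\Phi E_{--}-\Phi E_{-+}\Phi\big)(\tau)\,e^{-\Lambda_-(t-\tau)}d\tau.$$
Consider the closed set of continuous $\Phi$ with $\|\Phi\|\le1$ and $K[\Phi]\le\mu$. There the expression in parentheses has norm at most $K$, seminorm at most $3\mu(\tau)\le3\mu(t)$, and Lipschitz constant at most $2K$. The exponentials multiply each entry by a number of modulus at most $e^{-4K(\tau-t)}$. So the right side is a contraction of this set, and $\Phi$ exists.

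In the variables $(u_-,u_+-\Phi u_-)$ the system is upper triangular. Its diagonal perturbations are $E_-=E_{--}+E_{-+}\Phi$ and $E_+=E_{++}-\Phi E_{-+}$, which have the stated bounds. The solution of
$$\Psi'=(\Lambda_-+E_-)\Psi-\Psi(\Lambda_++E_+)+E_{-+},\qquad\Psi(0)=0,$$
satisfies $\|\Psi\|\le\frac12$ by Gronwall's inequality. Take
$S=\left(\begin{smallmatrix}I&0\\ \Phi&I\end{smallmatrix}\right)\left(\begin{smallmatrix}I&\Psi\\0&I\end{smallmatrix}\right)$.
\end{proof}

\subsection{A uniform decomposition into modes}
Let $U(x,y)$ be the solution operator of \eqref{model}, and put $a_i=\Re\Lambda_{ii}$. The point of the next lemma is that its constant does not depend on $\Lambda$.

\begin{lemma}\label{modes}
Let all grades be less than $k$. Let $y\ge0$, and let $r:[0,\infty)\to(0,1]$ be continuous, nonincreasing, and equal to a constant $s$ on $[y,\infty)$. Suppose $\|E\|\le K$ and $[E]\le Kr^k$. Then there are matrices $P_1,\dots,P_n$ with sum $I$ such that
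\begin{equation}\label{modebd}
|U(x,y)P_i|\le Cs^{1-k}\exp\Big(a_i(x-y)+C\Big|\int_y^xr\Big|\Big),\qquad x\ge0,
\end{equation}
where $C=C(n,k,K)$.
\end{lemma}

\begin{proof}
For $0<\tau\le1$ let $H_\tau=\diag(\tau^{-g_i})$. The norm $|H_\tau u|$ is nonincreasing in $\tau$, and lies between $|u|$ and $\tau^{1-k}|u|$. Conjugation by $H_\tau$ multiplies $E_{il}$ by $\tau^{g_l-g_i}$, so
\begin{equation}\label{shear}
\|H_\tau E(t)H_\tau^{-1}\|\le2K\tau,\qquad[H_\tau E(t)H_\tau^{-1}]\le K\tau\,(r(t)/\tau)^k
\qquad\text{if }\tau\ge r(t).
\end{equation}
Let $\Delta=\max a_i-\min a_i$, and let $t_1$ be the first time at which $8Kn\,r(t)\le\Delta$. Either $t_1\le y$, or there is no such time and we put $t_1=\infty$.

For $t<t_1$ and fixed $\tau\in[r(t),1]$, every nonzero solution satisfies
\begin{equation}\label{energy}
\Big|\frac d{dt}\log|H_\tau u|-a_i\Big|\le\Delta+2K\tau\le C\tau\qquad\text{for all }i.
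\end{equation}
Partition an interval $[x,t]$, $t\le t_1$, and use \eqref{energy} on each piece with $\tau$ equal to the value of $r$ at its left endpoint. As we move to the left, $\tau$ increases, so the changes of norm cost nothing. Refining the partition gives
\begin{equation}\label{back}
|u(x)|\le\exp\Big(a_i(x-t)+C\int_x^tr\Big)\,|H_{r(t)}u(t)|,\qquad x\le t\le t_1.
\end{equation}
If $t_1=\infty$, take $P_1=I$ and the other $P_i=0$. Then \eqref{modebd} follows from \eqref{back} for $x\le y$, and from \eqref{energy} with $\tau=s$ for $x\ge y$. This covers $n=1$, and we proceed by induction on $n$.

Suppose $t_1\le y$, and put $\tau=r(t_1)$. For $t\ge t_1$ use the unknown $H_\tau u$ and the time $\tau(t-t_1)$. By \eqref{shear}, the new system has diagonal part $\Lambda/\tau$ and a perturbation $\tilde E$ with $\|\tilde E\|\le2K$ and $[\tilde E]\le K(r/\tau)^k$. The numbers $a_i/\tau$ have a gap of length at least $\Delta/(n\tau)\ge8K$. Lemma \ref{split} therefore splits the system into two smaller ones, which satisfy the present hypotheses with $2K$, $r/\tau$, $s/\tau$ in place of $K,r,s$.

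Apply the induction hypothesis to both, and undo $S$ and the change of time. We obtain $\tilde P_i$ with sum $I$ and
$$|H_\tau U(x,y)H_\tau^{-1}\tilde P_i|\le C(s/\tau)^{1-k}\exp\Big(a_i(x-y)+C\Big|\int_y^xr\Big|\Big),\qquad x\ge t_1.$$
Set $P_i=H_\tau^{-1}\tilde P_iH_\tau$. Since $|H_\tau|\le\tau^{1-k}$, the right side of \eqref{modebd} bounds $|H_\tau U(x,y)P_i|$ for $x\ge t_1$. This proves \eqref{modebd} for such $x$. For $x<t_1$, combine this bound at $t_1$ with \eqref{back}.
\end{proof}

\subsection{The right inverse}

\begin{proof}[Proof of Proposition \ref{linear}]
The solution operator of $\cP u=0$ is $\cU=U_1\otimes U_2$, where $U_1$, $U_2$ are the solution operators for the coefficients $D_1$ and $-D_2^{T}$. Choose $K\in(0,1]$ so that distinct real parts of eigenvalues of $L^0$ differ by at least $8K$. We take $\eps_0\le K$ small.

\emph{Step 1: normal form.} By similarities that are uniformly bounded together with their inverses, each of $L_1$ and $-L_2^T$ takes the form $\Lambda+N$, with $[N]=0$ and $\|N\|\le K/2$. Here each coordinate belongs to an eigenvalue $\lambda$ of $L_1^0$ (respectively $L_2^0$), has grade less than $k(\lambda)$, and has $\Lambda_{ii}$ within $K$ of $\lambda$ (respectively $-\lambda$).

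To see this for Jordan sizes, use a fixed Jordan basis. For algebraic multiplicities, separate the clusters of eigenvalues by Riesz projections and triangularize each block unitarily. In both cases grade the coordinates of each block by $0,1,2,\dots$, and conjugate by $H_\tau$ with a small fixed $\tau$.

The two systems now have the form \eqref{model}, with $\|E\|\le K$ and $[E]\le C(\psi')^m$. Repeated use of Lemma \ref{split} decouples each into subsystems, one for each real part occurring in the spectrum of $L_j^0$, with the same bounds up to a change of $C$. Accordingly $\cU$ becomes a direct sum of tensor products, indexed by pairs of real parts.

\emph{Step 2: a Green function for each source point.} Fix $y\ge0$, and put
$$s=\max\{\psi'(y),K/(1+y)\}\le K,\qquad r=\max\{\psi',s\}.$$
Then $r=s$ on $[y,\infty)$. Concavity gives
\begin{equation}\label{conc}
sy\le\psi(y)+1,\qquad\int_0^yr\le2\psi(y)+1,\qquad\psi(x)\le\psi(y)+s(x-y)_+.
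\end{equation}
We construct an operator $\Pi$ such that the function
$$G_y(x)=\cU(x,y)\Pi\quad(x\ge y),\qquad G_y(x)=-\cU(x,y)(I-\Pi)\quad(x<y)$$
satisfies
\begin{equation}\label{green}
|G_y(x)|\le N_y\,e^{-2s(x-y)_+},\qquad N_y:=C(1+y)^{\nu-1}e^{C\psi(y)}.
\end{equation}
It suffices to treat each summand. If the two real parts differ, the summand decays at rate $4K$ either forward or backward, and we take $\Pi=I$ or $\Pi=0$.

If they agree, the eigenvalues involved form neutral pairs. So the grades in the two factors are less than numbers $k_1,k_2\le m$ with $k_1+k_2-1\le\nu$. Since $(\psi')^m\le r^{k_j}$, Lemma \ref{modes} applies to both factors. Taking tensor products, we write $I$ as a sum of boundedly many operators $P$, each with a real number $a_P$ such that
$$|\cU(x,y)P|\le C(1+y)^{\nu-1}\exp\Big(a_P(x-y)+C_1\Big|\int_y^xr\Big|\Big).$$
Let $\Pi$ be the sum of those $P$ with $a_P\le-(C_1+2)s$. These satisfy \eqref{green} for $x\ge y$. For the others and $x<y$, the exponent is at most $(C_1+2)sy+C_1\int_0^yr$, which is at most $C(\psi(y)+1)$ by \eqref{conc}. This proves \eqref{green}.

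\emph{Step 3: superposition.} We use only integers $y\ge1$, and only the weaker bound
\begin{equation}\label{weak}
|G_y(x)|\le2N_y\,e^{-s(x-y)_+}.
\end{equation}
By \eqref{conc} it implies $e^{\psi(x)}|G_y(x)|\le2N_ye^{\psi(y)}$. On each interval $[y-1,y)$ let $u_0$ solve $\cP u_0=f$ with $u_0(y-1)=0$, so that $|u_0|\le C\int_{y-1}^y|f|$ there. Put
$$\cG f=u_0+\sum_{y\ge1}G_y(\cdot)\,u_0(y^-).$$
Since $\psi$ varies by at most $1$ on unit intervals, the series converges uniformly and \eqref{Gbound} holds. The jumps at the integers cancel, so $\cP\cG f=f$.
\end{proof}

\section{Counterexamples}

Each construction uses a single neutral pair, and $k(\lambda)$ now denotes Jordan size. We may exchange the blocks, and replace the coefficient $A(z)$ by $\overline{A(\bar z)}$. So we may assume that the chosen pair has
$$k(\lambda_1)\ge k(\lambda_2),\qquad\lambda_1-\lambda_2=i\omega,\quad\omega>0.$$
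We always take $A_{22}=L_2^0$.

\subsection{Triangular systems and oscillatory integrals}
In this subsection $\rho\equiv1$ is also allowed. Let $\cX$ be the Banach space of analytic matrices $F$ on $\Omega_w$, of the size of $\Theta_{12}$, with finite norm $\|F\|_\cX=\sup|F(z)|/\rho(\Re z)$. Call $A_{11}$ \emph{good} if \eqref{sys} with
$\Theta=\left(\begin{smallmatrix}0&F\\0&0\end{smallmatrix}\right)$
splits at infinity for every $F\in\cX$. Our task is to find $A_{11}$ that are not good.

\begin{lemma}\label{baire}
If $A_{11}$ is good, there are $M,h_0,C>0$ such that, for all $F\in\cX$ and $0<h\le h_0$,
\begin{equation}\label{tri}
h\alpha'=A_{11}\alpha-\alpha L_2^0+h^pF
\end{equation}
has a solution with $|\alpha|\le C\|F\|_\cX$ on $[M,\infty)$.
\end{lemma}

\begin{proof}
Let $S_j$ be the set of $F$ for which \eqref{tri} has, for each $0<h\le1/j$, a solution with $|\alpha|\le1$ on $[j,\infty)$. It is convex and symmetric. It is closed, by compactness of the initial values $\alpha(j)$. A conjugator with $|T-I|\le\frac12$ yields the solution $\alpha=T_{12}T_{22}^{-1}$, with $|\alpha|\le1$, so the $S_j$ cover $\cX$. By Baire's theorem one of them has an interior point, and hence contains a ball about $0$.
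\end{proof}

\begin{lemma}\label{well}
Let $A_{11}$ be good, and let $\eta\ge0$ satisfy $e^{-\eta x}\lesssim\rho(x)$. Let $\phi(z,h)$ be analytic in $\Re z>0$ and real for real $z$, with $|\phi'|\le\omega/2$ for large $\Re z$ and small $h$. Suppose that $hY'=-YA_{11}$ has a row solution
$$Y=e^{-(\lambda_1x+\phi)/h}\,Y_*(x,h),$$
where $Y_*$ is bounded and $Y_*\mathbf e\equiv1$ for a constant vector $\mathbf e$. Then there are $M,h_0,C>0$ such that
\begin{equation}\label{wellbd}
e^{-(\phi(x,h)+2\omega(w(x)+\delta))/h}\le C\delta^{-1}e^{\eta x}h^{1-p}\big(e^{-\phi(a,h)/h}+e^{-\phi(b,h)/h}\big)
\end{equation}
whenever $M\le a\le x-1$, $b\ge x+1$, $0<\delta\le1$ and $0<h\le h_0$.
\end{lemma}

\begin{proof}
Let $\mathbf f$ be a unit eigenvector of $L_2^0$ for $\lambda_2$, and put
$$\zeta=x-i(w(x)+\delta),\qquad\theta(z)=\frac{e^{-\eta z}}{z-\zeta},\qquad F=\theta\,\mathbf e\mathbf f^*,\qquad\Phi=i\omega z+\phi.$$
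Since $w$ is Lipschitz, $\|F\|_\cX\lesssim1/\delta$. Equation \eqref{tri} gives
$(e^{-\Phi/h}Y_*\alpha\mathbf f)'=h^{p-1}e^{-\Phi/h}\theta$. So by Lemma \ref{baire},
$$\Big|\int_a^be^{-\Phi/h}\theta\,dz\Big|\lesssim\delta^{-1}h^{1-p}\big(e^{-\phi(a,h)/h}+e^{-\phi(b,h)/h}\big).$$
Increase $M$ and decrease $h_0$ so that $|\phi'|\le\omega/2$ for $\Re z\ge M$. Then $\Re\Phi$ increases along downward vertical rays at a rate between $\omega/2$ and $3\omega/2$. Deform $[a,b]$ into the downward rays from $a$ and $b$. On them $|\theta|\le1$, so they contribute $O(e^{-\phi(a,h)/h}+e^{-\phi(b,h)/h})$. The residue at $\zeta$ has modulus $e^{-\eta x-\Re\Phi(\zeta)/h}$, and $\Re\Phi(\zeta)\le\phi(x,h)+2\omega(w(x)+\delta)$. This gives \eqref{wellbd}.
\end{proof}

\subsection{Necessity of the width condition}\label{s:W}
Inequality \eqref{wellbd} limits the depth of the wells of $\phi$. We now build phases with deep wells.

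\begin{lemma}\label{phase}
Let $r$ be positive, nonincreasing and doubling, with $R(x):=\int_0^xr\to\infty$. Let $x_n\to\infty$ and $m\ge1$. There is a continuous $\phi(z,h)$ on $\{\Re z>0\}\times[0,1]$, analytic in $z$, real for real $z$, and independent of $h$ if $m=1$, such that:
\begin{enumerate}
\item[(i)] $|(h\partial_z)^j\phi'|\lesssim r(\Re z)^{j+1}$ for $0\le j<m$;
\item[(ii)] $\phi(x,0)>0$ for some arbitrarily large $x$, and $\phi(x_n,0)<-R(x_n)$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $r(x)^m\lesssim(x'/x)^\gamma r(x')^m$ for $0<x\le x'$, and an integer $N>m+\gamma$. Put $g(z)=z^N(1+z)^{-2N}$, $r_k=r(2^k)$ and $t_k=2^kr_k$. For signs $\sigma_k=\pm1$, define $\phi$ by $\phi(0,h)=0$ and
$$\phi'(z,h)=C_2\sum_{k\ge0}\sigma_kr_k\Big(\frac{t_k}{t_k+h}\Big)^{m-1}g(2^{-k}z).$$
For $0\le j<m$ and $\Re z>0$ we have $|g^{(j)}(z)|\lesssim\min\{|z|,|z|^{-1}\}^{N-m}$ and
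$$(h2^{-k})^jr_k\Big(\frac{t_k}{t_k+h}\Big)^{m-1}\le r_k^{j+1}\Big(\frac h{t_k+h}\Big)^j\le r_k^{j+1}.$$
Use doubling for $2^k<|z|$ and monotonicity for $2^k\ge|z|$. Summing two geometric series gives $|(h\partial_z)^j\phi'|\lesssim r(|z|)^{j+1}$, and hence (i).

If all signs are $+1$, the term with $2^k\le x<2^{k+1}$ shows that $\phi'(x,0)\ge2r(x)$ for $x\ge1$, provided $C_2$ is large. Changing finitely many signs changes $\phi(x,0)$ by a bounded amount, since $g$ is integrable. So if the signs are eventually equal to $\pm1$, then $\pm\phi(x,0)\ge2R(x)-O(1)$. Also, for fixed $x$, $\phi(x,0)$ is continuous in $\sigma$ in the product topology. Hence for each $l$ the sets
$$\{\sigma:\phi(x,0)>0\text{ for some }x>l\},\qquad\{\sigma:\phi(x_n,0)<-R(x_n)\text{ for some }n>l\}$$
are open and dense. By Baire's theorem some $\sigma$ lies in all of them, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} when \eqref{W} fails]
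Let $r=\rho^{1/m}$ and $R(x)=\int_0^xr$. Fix $\eta>0$ with $e^{-\eta x}\lesssim\rho(x)$.

\emph{Case (i): $R$ is bounded.} Then $\liminf_{x\to\infty}w=0$. Take $\phi=hz+e^{-\eta z}$ and $A_{11}=L_1^0+\phi'I$. This satisfies \eqref{class} with the rigid limit $L_1(h)=L_1^0+hI$. If $A_{11}$ were good, Lemma \ref{well} would apply with $Y_*$ a left eigenvector for $\lambda_1$. In \eqref{wellbd} take $a=M$, and let successively $b\to\infty$, $h\to0$ and $\delta\to0$. We get
$$e^{-\eta x}+2\omega w(x)\ge e^{-\eta M}\qquad\text{for all }x\ge M+1,$$
a contradiction.

\emph{Case (ii): $R$ is unbounded.} Then $\rho$ is doubling. Since $R/w\to0$ would imply \eqref{W}, there are $x_n\to\infty$ with $w(x_n)\lesssim R(x_n)$. Take $\phi$ from Lemma \ref{phase}, multiplied by a constant so large that
\begin{equation}\label{deep}
\phi(x_n,0)+2\omega(w(x_n)+1)<0\quad\text{for infinitely many }n.
\end{equation}
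Choose the neutral pair with $k(\lambda_1)=m$. Use a basis in which the first Jordan block of $L_1^0$ belongs to $\lambda_1$ and has size $m$, with ones above the diagonal. Define $q_0=1$ and $q_{j+1}=\phi'q_j-hq_j'$. Let $A_{11}$ be $L_1^0$ with $q_m$ added to the $(m,1)$ entry.

Give $(h\partial_z)^l\phi'$ the weight $l+1$. Then $q_j$ is a homogeneous polynomial of weight $j$ in these quantities. By Lemma \ref{phase}(i), $|q_j|\lesssim r(\Re z)^j$ for $j\le m$. In particular \eqref{class} holds with $L_1(h)=L_1^0$. Since $-h(q_je^{-\phi/h})'=q_{j+1}e^{-\phi/h}$, the row
$$Y_*=(q_{m-1},\dots,q_1,1,0,\dots,0)$$
has the properties required in Lemma \ref{well}.

Suppose $A_{11}$ were good. Choose $a\ge M$ with $\phi(a,0)>0$, then $x=x_n\ge a+1$ satisfying \eqref{deep}, then $b\ge x+1$ with $\phi(b,0)>0$. Take $\delta=1$ and let $h\to0$. The left side of \eqref{wellbd} tends to infinity and the right side to zero, a contradiction.
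\end{proof}

\begin{proof}[Proof of Theorem \ref{wedge}]
Choose $x_n\to\infty$ with $w(x_n)/x_n\to0$. Let $\phi$ be given by Lemma \ref{phase} with $r\equiv1$ and $m=1$. Take $\rho\equiv1$, and suppose that $L_1^0+h^p\phi'I$ is good. Apply Lemma \ref{well} to the phase $h^p\phi$, with $Y_*$ a left eigenvector, $\eta=0$, $\delta=1$, and $h=h_0$ fixed.

Let $x=x_n\to\infty$ through points with $\phi(x_n)<-x_n$, and choose $a,b$ with $\phi(a),\phi(b)>0$. The right side of \eqref{wellbd} stays bounded. The left side is at least
$$\exp\big((h^px_n-2\omega(w(x_n)+1))/h\big)\to\infty.$$
This is a contradiction. Hence, for some bounded $F$, the matrix
$\Theta=\left(\begin{smallmatrix}\phi'I&F\\0&0\end{smallmatrix}\right)$
has the required property.
\end{proof}

\subsection{Necessity of the integral condition}\label{s:I}

\begin{proof}[Proof of Theorem \ref{sharp} when \eqref{I} fails]
Here $\rho$ is doubling, since \eqref{I} holds for exponential rates. We suppose that $A_{11}=L_1^0$ is good and deduce \eqref{I}. Choose the neutral pair so that $k_j=k(\lambda_j)$ satisfy $k_1+k_2-1=\nu$. Fix $M$ and $h=h_0$ from Lemma \ref{baire}, and put $K=\omega/h$. Constants may now depend on $M$ and $h$.

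For nilpotent Jordan blocks $N_j$ of size $k_j$,
$$(N_1\otimes I-I\otimes N_2)^{\nu-1}=\pm\binom{\nu-1}{k_1-1}N_1^{k_1-1}\otimes N_2^{k_2-1}\ne0,$$
and the next power vanishes. So $\alpha\mapsto L_1^0\alpha-\alpha L_2^0$ has a Jordan block of size $\nu$ with eigenvalue $i\omega$. Let $X_1,\dots,X_\nu$ be the corresponding part of a Jordan basis, with $X_1$ the eigenvector.

Take $F=\theta X_\nu\in\cX$, with $\theta$ scalar and $O(x^{-\nu-1})$ on the real axis, and let $\alpha$ be given by Lemma \ref{baire}. The $X_1$-coordinate $u$ of $e^{-iKx}\alpha$ satisfies
$$u^{(\nu)}=h^{p-\nu}e^{-iKx}\theta,\qquad|u|\lesssim\|F\|_\cX.$$
Thus $u$ differs from the $\nu$-fold integral of the right side from $+\infty$ by a bounded polynomial, that is, by a constant. Evaluating $u(M)-u(\infty)$ gives
\begin{equation}\label{moment}
\Big|\int_M^\infty(x-M)^{\nu-1}e^{-iKx}\theta(x)\,dx\Big|\lesssim\|F\|_\cX.
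\end{equation}

For integers $n\ge1$ put $\zeta_n=n-i(w(n)+1)$. On $\Omega_w$ we have $|z-\zeta_n|\gtrsim1+|\Re z-n|$. By doubling, $\rho(n)\lesssim(1+|\Re z-n|)^\gamma\rho(\Re z)$ for some $\gamma>0$. Fix an integer $N\ge\gamma+\nu+2$. Then all finite sums
$$\theta(z)=\sum_nc_n\rho(n)(z-\zeta_n)^{-N},\qquad|c_n|=1,$$
give $\|F\|_\cX\lesssim1$, uniformly. Choosing the phases $c_n$ suitably in \eqref{moment}, we obtain
$$\sum_n\rho(n)|I_n|<\infty,\qquad I_n:=\int_M^\infty\frac{(x-M)^{\nu-1}e^{-iKx}}{(x-\zeta_n)^N}\,dx.$$
Extending the last integral to $\R$ changes it by $O(n^{\nu-N})=O(n^{-2})$. By residues, the integral over $\R$ equals $e^{-iK\zeta_n}q(\zeta_n)$, for a fixed polynomial $q$ of degree exactly $\nu-1$. Hence, for large $n$,
$$n^{\nu-1}e^{-Kw(n)}\lesssim|I_n|+n^{-2}.$$
So $\sum_n n^{\nu-1}\rho(n)e^{-Kw(n)}<\infty$. Since $\rho$ is nonincreasing and $w$ is Lipschitz, \eqref{I} follows.
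\end{proof}

\appendix
\section{Continuity in $h$}\label{s:cont}

We work in the rescaled variable of Section \ref{s:proof}. The functions $a,b,D_j,E,\psi,\psi'$ are continuous in $(t,h)$ for $0<h\le h_0$. Also $|D_j-L_j|\lesssim\rho_*(M+ht)$, so $D_j$ depends continuously on $h$ in the supremum norm. The only choice that might be discontinuous is that of the Green functions $G_y$. We show that they can be chosen continuously, subject to \eqref{weak}.

Fix $y$ and $h_*$, and let $G_y^*$ satisfy \eqref{green} at $h_*$. Choose $s'\in(s(h_*),2s(h_*))$ so that $\cL(h_*)+s'$ has no purely imaginary eigenvalue. Then $\cP_{h_*}$ has a bounded right inverse on $e^{-s't}L^\infty(0,\infty)$. Indeed, for large $t$ it is a small perturbation of the constant-coefficient operator, and on the remaining compact interval we solve a Cauchy problem. By a Neumann series, $\cP_h$ has such a right inverse $\mathcal S_h$, continuous in $h$ near $h_*$. The function
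$$G_y^h=G_y^*-\mathcal S_h(\cP_h-\cP_{h_*})G_y^*$$
solves $\cP_hG_y^h=0$ away from $y$, has the same jump as $G_y^*$, and differs from it by $o(1)e^{-s't}$ as $h\to h_*$. So it satisfies \eqref{weak} for $h$ near $h_*$. The equation, the jump and \eqref{weak} are preserved by convex combinations. A partition of unity on $(0,h_0]$ therefore gives a continuous family.

With this choice each iterate of \eqref{fix}, starting from $0$, is continuous in $(t,h)$, because the tails of $J$ are small locally uniformly in $h$ by \eqref{chi}. The iterates converge uniformly, so $\alpha$ and $\beta$ are continuous on the real axis. Continuous dependence of solutions of \eqref{ric} on data and coefficients extends this to complex $z$. \qed

\begin{thebibliography}{LWZ2}

\bibitem[C]{C} W. A. Coppel, \emph{Stability and asymptotic behavior of differential equations}, Heath, 1965.

\bibitem[CGM]{CGM} G. Cotti, D. Guzzetti and D. Masoero, \emph{Asymptotic solutions for linear ODEs with not-necessarily meromorphic coefficients: a Levinson type theorem on complex domains, and applications}, J. Differential Equations 428 (2025), 1--58.

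\bibitem[D]{D} O. Dunkel, \emph{Regular singular points of a system of homogeneous linear differential equations of the first order}, Proc. Amer. Acad. Arts Sci. 38 (1902--03), 341--370.

\bibitem[HW]{HW} P. Hartman and A. Wintner, \emph{Asymptotic integrations of linear differential equations}, Amer. J. Math. 77 (1955), 45--86.

\bibitem[J1]{J1} A. Joye, \emph{Exponential asymptotics in a singular limit for $n$-level scattering systems}, SIAM J. Math. Anal. 28 (1997); arXiv:quant-ph/9508013.

\bibitem[J2]{J2} A. Joye, \emph{General adiabatic evolution with a gap condition}, Comm. Math. Phys. 275 (2007); arXiv:math-ph/0608059.

\bibitem[LWZ]{LWZ} O. Lafitte, M. Williams and K. Zumbrun, \emph{Block-diagonalization of ODEs in the semiclassical limit and $C^\omega$ vs.\ $C^\infty$ stationary phase}, arXiv:1507.03116 (2015).

\bibitem[LWZ2]{LWZ2} O. Lafitte, M. Williams and K. Zumbrun, \emph{High-frequency stability of multidimensional ZND detonations}, arXiv:1312.6906.

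\bibitem[L]{L} N. Levinson, \emph{The asymptotic nature of solutions of linear systems of differential equations}, Duke Math. J. 15 (1948), 111--126.

\bibitem[Ne]{Ne} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

\bibitem[Nen]{Nen} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993), 479--496.

\bibitem[Ni]{Ni} N. Nikolaev, \emph{Borel summability for nonlinear differential systems on characteristic domains}, arXiv:2201.04526, version of November 2026.

\bibitem[W]{W} W. Wasow, \emph{Linear turning point theory}, Springer, 1985.

\bibitem[Z]{Z} K. Zumbrun, \emph{High-frequency asymptotics and 1-D stability of ZND detonations in the small-heat release and high-overdrive limits}, arXiv:1007.5337.

\end{thebibliography}
\end{document}
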